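\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=28mm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lk}{\ell k}
\DeclareMathOperator{\inte}{int}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Unavoidable knots and links in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a knotted $n$-sphere in $\R^{n+2}$ \emph{unavoidable} if every sufficiently large point set in general position contains the vertices of a triangulated copy of it. Negami proved that for $n=1$ every knot is unavoidable. We show that this fails for every $n\geq2$: the complement of an unavoidable knot has the homotopy groups of a circle up to dimension $n/2$. For even $n$ this leaves only the trivial knot (up to homeomorphism, when $n=2$). For $n=3$ and $n=5$ we prove the converse, so that the unavoidable knots in $\R^5$ and $\R^7$ are exactly the simple knots of Levine. We also show that every link of $n$-spheres in $\R^{2n+1}$ is unavoidable.
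\end{abstract}

\maketitle

\section{Introduction}

Conway and Gordon~\cite{CG} and Sachs~\cite{Sachs} discovered that the complete graph $K_6$ cannot be placed in $\R^3$ without creating a link, and Conway and Gordon that $K_7$ cannot be placed there without creating a knot. Larger complete graphs force more. Flapan, Mellor and Naimi~\cite{FMN}, for example, find links with many components in which all linking numbers and second Conway coefficients are large. When the edges are straight there is a definitive result, due to Negami~\cite{Negami}: any given knot or link appears in every linear embedding of a sufficiently large complete graph.

Much of the theory of linking has been carried to higher dimensions. The $n$-skeleton $K^n_N$ of the simplex on $N$ vertices is intrinsically linked in $\R^{2n+1}$ once $N\geq 2n+4$, by Lov\'asz and Schrijver~\cite{LS} and Taniyama~\cite{Taniyama}; see Bogdanov and Matushkin~\cite{BM} for the linear case. Tuffley~\cite{T13,T17} showed that for large $N$ it contains links with many components, and with linking numbers that are large or have specified divisibility.

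Knotting is left aside in~\cite{T13,T17}, because $n$-spheres knot in $\R^{n+2}$, where a large complete $n$-complex does not embed if $n\geq2$. Negami's theorem, however, can be read as a statement about point sets, and in that form it raises a question in every dimension. Any $N$ points of $\R^{n+2}$ determine a linear map of $K^n_N$. Some spheres in $K^n_N$ are embedded by this map, and we may ask which knot types must occur among them.

In this paper we answer this question for all $n\leq6$ and all even $n$, the answer for $n=2$ being up to homeomorphism. In contrast with the classical case there is a homotopy-theoretic obstruction, and in these dimensions it is the only one.

\subsection{Statement of results}

We work in the piecewise linear (PL) category. An \emph{$n$-knot} is a locally flat $n$-sphere in $\R^{n+2}\subset S^{n+2}$. A subset of $\R^d$ is in \emph{general position} if no hyperplane contains $d+1$ of its points. It \emph{spans} a compact polyhedron $P\subset\R^d$ if it contains the vertices of a geometric simplicial complex whose union is ambient isotopic to $P$. We say that $P$ is \emph{unavoidable} if there is an $N$ such that every set of $N$ points in general position spans $P$.

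We begin with the obstruction.

\begin{theorem}\label{obstruction.th}
If $K$ is an unavoidable $n$-knot, then
\begin{equation}\label{simple.eq}
\pi_i(S^{n+2}-K)\cong\pi_i(S^1)\qquad\text{for }1\leq i\leq n/2.
\end{equation}
\end{theorem}

The condition is empty for $n=1$. For each $n\geq2$ it excludes the spun trefoil, so Negami's theorem for knots holds in no dimension above three. When $n$ is even the condition excludes knotting altogether:

\begin{corollary}\label{even.cor}
For even $n\geq4$, an $n$-knot is unavoidable if and only if it is trivial. Every unavoidable $2$-knot is topologically trivial.
\end{corollary}

For odd $n$ the knots satisfying~\eqref{simple.eq} are called \emph{simple}. There are infinitely many in each odd dimension, and for $n\geq3$ they were classified by Levine~\cite{Levine70}. Our main result is that in the first two of these dimensions all of them are forced.

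\begin{theorem}\label{main.th}
Let $n=3$ or $n=5$. An $n$-knot is unavoidable if and only if it is simple.
\end{theorem}

The construction for $n=3$ applies to manifolds other than spheres, and gives the following.

\begin{theorem}\label{manifolds.th}
Let $M$ be a closed connected orientable $3$-manifold. Every sufficiently large set in general position in $\R^5$ contains the vertices of a geometric simplicial complex homeomorphic to $M$.
\end{theorem}

Finally, for links in the dimensions studied in~\cite{T13,T17} there is no obstruction at all.

\begin{theorem}\label{links.th}
Every link of $n$-spheres in $\R^{2n+1}$ is unavoidable.
\end{theorem}

In particular, in a linear embedding of a large complete $n$-complex the linking numbers may be prescribed exactly, and not only in size or divisibility.

\subsection{Discussion}

\subsubsection{The remaining dimensions}

We do not know whether Theorem~\ref{main.th} holds for odd $n\geq7$, or even whether there is a nontrivial unavoidable knot in those dimensions. Our construction of Seifert manifolds, Lemma~\ref{basket.lem}, is valid for every $n=2k-1$. It takes as input a triangulated ball with vertices on the moment curve in $\R^{2k-1}$, containing regular neighbourhoods of suitably linked $(k-1)$-spheres as subcomplexes. We are able to supply this input only for $k\leq3$. We also do not know whether an unavoidable $2$-knot must be PL trivial.

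\subsubsection{Sources of the methods}

The use of Ramsey's theorem to pass to the moment curve is Negami's~\cite{Negami}; see also Ram\'\i rez Alfons\'\i n~\cite{RA}. In $\R^3$ every graph with vertices on this curve is embedded, and one has only to control the crossings. In higher dimensions embeddedness is itself the main difficulty, and complexes on the curve are quite rigid. For instance, Lee and Nevo~\cite{LN} show that from dimension five onwards they need not extend to triangulations of their convex hulls. Our Seifert manifolds are modelled on the flat plumbing baskets of Furihata, Hirasawa and Kobayashi~\cite{FHK}. The proof of Theorem~\ref{obstruction.th} uses an elementary case of the stratified Morse theory of Goresky and MacPherson~\cite{GM}, which we prove directly.

\subsection{Organisation}

Section~\ref{moment.sec} reduces our problems to the moment curve. We prove Theorem~\ref{links.th} in Section~\ref{links.sec}, and Theorem~\ref{obstruction.th} and its corollary in Section~\ref{obstruction.sec}. Section~\ref{baskets.sec} develops the further tools needed for Theorem~\ref{main.th}. The case $n=3$ and Theorem~\ref{manifolds.th} are proved in Section~\ref{five.sec}, and the case $n=5$ in Section~\ref{seven.sec}. Standard facts of PL topology~\cite{RS} are used without comment.

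\section{Technical preliminaries I: Complexes on the moment curve}
\label{moment.sec}

The \emph{moment curve} in $\R^d$ is $\gamma(t)=(t,t^2,\ldots,t^d)$. Our simplicial complexes will be finite and have real numbers as vertices, and we identify a simplex with its vertex set. An \emph{alternation} of length $m$ between simplices $\sigma$ and $\tau$ is a sequence $t_1<\cdots<t_m$ whose odd terms lie in one of them and whose even terms lie in the other. The simplices may share vertices, or be equal. A complex is \emph{$d$-straight} if no two of its simplices have an alternation of length $d+2$. This property depends only on the order of the vertices.

For $x\in\R^d$ write $\hat x=(1,x)$. Call a sequence $x_1,\ldots,x_m$ in $\R^d$, with $m\geq d+1$, \emph{positive} if $\det(\hat x_{i_0},\ldots,\hat x_{i_d})>0$ whenever $i_0<\cdots<i_d$. Points taken in order along $\gamma$ form a positive sequence. The following facts are well known; for the first see Breen~\cite{Breen}.

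\begin{lemma}\label{positive.lem}
Send the vertices of a $d$-straight complex, in order, to terms of a positive sequence in $\R^d$. The resulting linear map is an embedding, and its ambient isotopy class does not depend on the sequence.
\end{lemma}

\begin{proof}
Suppose that distinct points of simplices $\sigma$ and $\tau$ have the same image. Subtracting their barycentric coordinates gives an affine dependence whose positive coefficients are supported in $\sigma$ and whose negative coefficients are supported in $\tau$. Such a dependence with minimal support involves $d+2$ points, and its signs alternate by Cramer's rule. This contradicts straightness.

A small movement of the vertices of an embedded complex extends to an ambient isotopy. So it remains to show that the open set of positive sequences of length $m$ is connected. This is clear for $m=d+1$. For larger $m$, forgetting $x_m$ is an open map with convex fibres, and by induction it is enough to show that it is onto. Given a positive sequence $x_1,\ldots,x_{m-1}$, put
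\[
y=\sum_{j<m}(-\varepsilon)^{m-1-j}\hat x_j
\]
with $\varepsilon>0$ small. For $i_1<\cdots<i_d<m$, the dominant term of $\det(\hat x_{i_1},\ldots,\hat x_{i_d},y)$ comes from the largest $j$ not among the $i_l$. Exactly $m-1-j$ of the $i_l$ exceed this $j$, so the term is positive. Hence a positive multiple of $y$ serves as $\hat x_m$.
\end{proof}

From now on a $d$-straight complex is regarded as a subset of $\R^d$ by means of $\gamma$.

\begin{lemma}\label{ramsey.lem}
If a polyhedron $P\subset\R^d$ and its mirror image are each ambient isotopic to a $d$-straight complex, then $P$ is unavoidable.
\end{lemma}

\begin{proof}
Order a set of $N$ points in general position, and colour each $(d+1)$-subset by the sign of its determinant. If $N$ is large, Ramsey's theorem gives a long subsequence that either is positive or has positive mirror image. Now apply Lemma~\ref{positive.lem}, to the complex for $P$ in the first case and to the complex for its mirror image in the second.
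\end{proof}

\section{Links of $n$-spheres in $\R^{2n+1}$}
\label{links.sec}

Every complex of dimension $n$ is $(2n+1)$-straight, so in this case only the linking numbers need attention.

\begin{proof}[Proof of Theorem~\ref{links.th}]
The case $n=1$ is Negami's theorem. For $n\geq2$, oriented links of $n$-spheres in $\R^{2n+1}$ with the same pairwise linking numbers are ambient isotopic, by the classification of Haefliger and Zeeman (see Weber~\cite{Weber}). By Lemma~\ref{ramsey.lem} it is therefore enough to realise any given integers $\lambda_{ij}$, $i<j$, as linking numbers of spheres with vertices on $\gamma$.

Let $\sigma$ and $\tau$ be disjoint sets of $n+2$ real numbers. A facet of $\sigma$ meets the convex hull of $\tau$ exactly when it has a vertex between each two consecutive vertices of $\tau$, and it then does so transversely in one point. Thus $\lk(\partial\sigma,\partial\tau)=\pm1$ if the $2n+4$ points alternate. If one of the sets has two points with no point of the other between them, the linking number is zero.

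For each $i<j$ take $|\lambda_{ij}|$ blocks of $2n+4$ consecutive integers, coloured alternately $i$ and $j$, with all blocks disjoint. List the points of one colour in a block in any order $s_0,\ldots,s_{n+1}$, and extend the list to
\[
s_0+\tfrac12,\ s_0,\ s_1,\ \ldots,\ s_{n+1},\ s_{n+1}+\tfrac12 .
\]
Concatenate the lists of colour $i$. The sets of $n+2$ consecutive entries are the top simplices of an abstract $(n+1)$-ball; orient it, and let $L_i$ be its boundary. (If colour $i$ is unused, let $L_i$ bound a single simplex whose vertices are consecutive and lie away from all the others.)

Each top simplex other than the sets $\{s_0,\ldots,s_{n+1}\}$ contains a pair $s,s+\frac12$, and so contributes nothing to any linking number. Hence $\lk(L_i,L_j)$ is a sum of terms $\pm1$, one for each block coloured $i$ and $j$. Exchanging two of the $s_l$ in one list reverses the term for that block alone. We may therefore give every term the sign of $\lambda_{ij}$.
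\end{proof}

\section{The homotopy groups of an unavoidable knot}
\label{obstruction.sec}

Simplices of low dimension with vertices on $\gamma$ lie on the boundary of the convex hull. We use this to push spheres of low dimension in the complement of a knot out to that boundary.

\begin{lemma}\label{flow.lem}
Let $C\subset\R^d\subset S^d$ be a convex $d$-polytope, and let $k\leq d$. Let $P\subset C$ be a geometric simplicial complex whose simplices of dimension less than $k$ lie in $\partial C$, and let $U$ be an open neighbourhood of $S^d-\inte C$. Then
\[
\pi_i(U-P,\infty)\to\pi_i(S^d-P,\infty)
\]
is onto for $i<k$.
\end{lemma}

\begin{proof}
Write $C=\{x:\ell_a(x)\geq0\text{ for all }a\}$ with the $\ell_a$ affine, and put $\phi=-\sum_a\log\ell_a$. This function is proper on $\inte C$, and its Hessian is positive definite. Stratify $\inte C$ by the open simplices of $P$ that it contains, together with the complement of $P$. Call a point \emph{critical} if it is a critical point of the restriction of $\phi$ to its stratum. By convexity each stratum has at most one. Call a smooth vector field \emph{admissible} if it is everywhere tangent to the strata.

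Near a point that is not critical, a suitable constant field parallel to its stratum is admissible and increases $\phi$. Near a critical point on a stratum of dimension $j\geq k$, take affine coordinates $(u,v)\in\R^j\times\R^{d-j}$ centred there, with the stratum given by $v=0$. Every nearby stratum is defined by conditions on $v$ alone. By the Morse lemma with parameters we may change $u$, keeping $v$, so that
\[
\phi=|u|^2+\psi(v).
\]
The points $(0,v)$ with $v\neq0$ small are not critical. So a partition of unity gives an admissible field $\eta(v)$ on a punctured neighbourhood of $0\in\R^{d-j}$ that increases $\psi$. After multiplication by a positive function that decays rapidly at $0$, it extends smoothly with $\eta(0)=0$. Then $(u,\eta(v))$ is admissible, and increases $\phi$ except at the origin.

Patch these fields together, leaving them unchanged near the critical points. Choose $c$ so that $\{\phi<c\}$ contains the critical points and $S^d-U$, and cut the field off outside $\{\phi\leq c\}$ so that it has compact support in $\inte C$. We obtain a flow on $S^d$ that preserves $P$.

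An orbit that never leaves $\{\phi\leq c\}$ converges to a critical point. Since $\dot u=u$ there, it eventually lies in $\{u=0\}$. These orbits therefore lie in a countable union of submanifolds of dimension at most $d-k$. For $i<k$, a based map $S^i\to S^d-P$ can be perturbed to miss this union. By compactness, the flow then carries it into $U-P$ in finite time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{obstruction.th}]
We may assume that $n\geq2$. Put $d=n+2$ and $k=\lfloor d/2\rfloor$, so that $2\leq k\leq n$ and the range in~\eqref{simple.eq} is $1\leq i<k$. Since $K$ is unavoidable, we may take it to be a geometric simplicial complex with vertices on $\gamma$. Let $C$ be the convex hull of at least $d+1$ points of $\gamma$, including these vertices. If $\sigma$ has at most $k$ vertices, then $\prod_{v\in\sigma}(t-v)^2$ is a nonnegative polynomial of degree at most $d$, and so defines a supporting hyperplane of $C$ containing $\sigma$. Thus the subcomplex $A=K\cap\partial C$ contains the $(k-1)$-skeleton of the sphere $K$. In particular $A$ is $(k-2)$-connected.

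Let $E$ be the ball $S^d-\inte C$. Triangulate $S^d$ with $E$ and $K$ as subcomplexes, let $R$ be the second derived neighbourhood of $K$, and put
\[
Y=(E\cup R)-K=(E-A)\cup(R-K).
\]
An open regular neighbourhood $U$ of $E\cup R$ has the property that $U-K$ deformation retracts to $Y$. So by Lemma~\ref{flow.lem} the map $\pi_i(Y)\to\pi_i(S^d-K)$ is onto for $i<k$.

Removing part of the boundary of a manifold does not change its homotopy type. Hence $E-A$ is contractible. Likewise $E\cap R$ is a regular neighbourhood of $A$ in $E$, with $A$ in its boundary, and so
\[
(E-A)\cap(R-K)=(E\cap R)-A\simeq A.
\]
It follows that $Y$ is homotopy equivalent to the mapping cone of a map $A\to R-K$. Since $A$ is $(k-2)$-connected, $\pi_i(R-K)\to\pi_i(Y)$ is onto for $i<k$.

Local flatness gives $R-K\simeq S^n\times S^1$ (see Wall~\cite{Wall}). Therefore $\pi_i(S^d-K)$ is a quotient of $\pi_i(S^1)$ for $i<k$. As $H_1(S^d-K)\cong\Z$, this proves~\eqref{simple.eq}.
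\end{proof}

\begin{proof}[Proof of Corollary~\ref{even.cor}]
The trivial knot bounds an $(n+1)$-simplex, and so is unavoidable. Conversely, let $K$ be unavoidable with $n$ even. Its group is $\Z$, and for $n=2$ this implies that it is topologically trivial~\cite[Theorem~11.7A]{FQ}.

For $n\geq4$, the universal cover of the exterior of $K$ is $n/2$-connected. Its homology modules are torsion over $\Z[t,t^{-1}]$, so Poincar\'e duality shows that they vanish above dimension $n/2$ as well. Thus the complement is homotopy equivalent to a circle. By Levine's unknotting theorem~\cite{Levine65}, an $n$-knot with this property and $n\geq4$ is trivial.
\end{proof}

\section{Technical preliminaries II: Products and baskets}
\label{baskets.sec}

\subsection{Tactics}

Consider first the case $n=1$. A flat plumbing basket is a disc, regarded as one page of an open book, together with untwisted bands lying in other pages. Its Seifert matrix is strictly triangular. The entry for two bands records whether their pairs of feet, viewed as $0$-spheres, are linked in the boundary of the disc.

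For $n=2k-1$ we replace the disc by a $2k$-ball, and the feet of each band by a thickened $(k-1)$-sphere in its boundary. Each thickened sphere is carried by a product to its own interval of the moment curve, where it is capped off with a copy of the ball. The result is embedded for a reason of parity: an alternation of even length remains one when it is permuted cyclically.

\subsection{Cones and products}

If $B$ is $(d-1)$-straight and $q$ exceeds all its vertices, then the cone $B*q$ is $d$-straight, because $q$ can only be the last term of an alternation.

Now let $Y$ be a complex with vertices in $[0,1)$. For $\sigma\in Y$ and $x\in\sigma+\Z$ put
\[
\langle\sigma,x\rangle=(\sigma+\Z)\cap[x,x+1].
\]
For a positive integer $h$, the simplices $\langle\sigma,x\rangle$ with $0\leq x<h$, together with their faces, form the usual prism triangulation of $Y\times[0,h]$, in which the vertex $(v,t)$ is named $v+t$. (The same triangulation is used to build cylinders in~\cite[Lemma~2.1]{T13}.) We always give $Y\times[0,h]$ this structure, first relabelling the vertices of $Y$ in order if they do not lie in $[0,1)$.

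\begin{lemma}\label{product.lem}
If $Y$ is $2k$-straight then $Y\times[0,h]$ is $(2k+1)$-straight.
\end{lemma}

\begin{proof}
An alternation of length $2k+3$ begins and ends in the same simplex $\langle\sigma,x\rangle$. Its first $2k+2$ terms therefore lie in $[x,x+1)$. Reduction mod $1$ keeps them distinct and permutes their order cyclically. Since their number is even, we obtain an alternation of length $2k+2$ in $Y$.
\end{proof}

We orient every $d$-straight $d$-manifold as a subset of $\R^d$. If $t$ exceeds the vertices of a $(d-1)$-simplex $\sigma$, then $\prod_{v\in\sigma}(t-v)>0$, so $\gamma(t)$ lies above the hyperplane of $\sigma$ with respect to the last coordinate. Hence cones and products always lie on the upper side of their bases. The signs arising below from these constructions therefore depend only on the dimension.

\subsection{Baskets}

Let $V\subset\R^{2k+1}$ be a compact locally flat $2k$-manifold with a chosen positive side. Its \emph{Seifert form} on $H_k(V)$ is $\theta(x,y)=\lk(x^+,y)$, where $x^+$ is $x$ pushed to the positive side. Up to a sign depending only on $k$, the form $\theta+(-1)^k\theta^T$ is the intersection form of $V$.

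For an ordered oriented link $c=c_1\cup\cdots\cup c_r$, let $\Lambda(c)$ be the strictly lower triangular matrix whose $(j,i)$ entry is $\lk(c_i,c_j)$ for $i<j$.

\begin{lemma}[The basket lemma]\label{basket.lem}
Let $k\geq2$, and let $B$ be a $(2k-1)$-straight $(2k-1)$-ball. Let $T_1,\ldots,T_r$ be subcomplexes of $B$ with disjoint interiors, such that $T_i$ is a regular neighbourhood of an unknotted oriented $(k-1)$-sphere $c_i$ in $\R^{2k-1}$. Then there is a $(2k+1)$-straight, locally flat, two-sided $2k$-manifold $V$ such that
\begin{enumerate}
\item $V$ is a $2k$-ball with $k$-handles attached along $c=c_1\cup\cdots\cup c_r$, with framing zero if $k=2$;
\item $V$ has Seifert matrix $\pm\Lambda(c)$, where the sign depends only on $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Form the $2k$-straight ball $Z=B*q$, and relabel so that its vertices lie in $[0,1)$. Let $M_i$ be a copy of $Z\times[0,1]$ in which the vertex $(v,1)$ is named $v+i$. By Lemma~\ref{product.lem} this is a $(2k+1)$-straight ball. Within this copy put
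\[
H_i=\bigl(T_i\times[0,1]\bigr)\cup\bigl(Z\times\{1\}\bigr),\qquad V_i=Z\cup H_i\subset\partial M_i,
\]
and let $V=V_1\cup\cdots\cup V_r$.

We claim that $M_i\cup V_j$ is $(2k+1)$-straight for $i<j$. It is enough to consider an alternation between $\sigma\in M_i$ and $\tau\in H_j$. If $\tau\subset[j,j+1)$ its length is at most two. Otherwise $\tau$ lies in $T_j\times[0,1]$. The terms less than $q$ then form an alternation in $B$, so there are at most $2k$ of them. Among the remaining vertices those of $\sigma$ all precede those of $\tau$, so there are at most two further terms. This proves the claim. Consequently $V$ is $(2k+1)$-straight, and
\begin{equation}\label{misses.eq}
V_j\cap\inte M_i=\emptyset\qquad\text{for }i\leq j.
\end{equation}

Since $c_i$ is unknotted,
\[
(H_i,T_i)\cong(Z,T_i)\cong(D^k\times D^k,S^{k-1}\times D^k).
\]
Moreover $H_i$ meets $Z\cup H_1\cup\cdots\cup H_{i-1}$ exactly in $T_i$, which lies in the boundary of this union. So $V$ is a manifold, obtained from $Z$ by attaching the $H_i$ in turn as $k$-handles along the $c_i$.

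A point of $\partial Z$ is interior to $V$ only if it is interior to some $T_i$. Thus near each of its interior points $V$ coincides with one of the spheres $\partial M_i$, and is locally flat. Local flatness along $\partial V$ follows by downward induction on the dimension of a boundary simplex: its link pair is a locally flat ball of codimension one in a sphere, and such a pair is standard.

Every $M_i$ lies on the upper side of $Z$, so the inward sides of the $V_i\subset\partial M_i$ fit together to define a positive side of $V$. Let $x_i\in H_k(V_i)$ be the class of the $i$th handle. The cycle $x_i^+$ bounds in $\inte M_i$, and so~\eqref{misses.eq} gives $\theta(x_i,x_j)=0$ for $i\leq j$. In particular $x_i\cdot x_i=0$, which gives the framing when $k=2$. For $i<j$ we now have
\[
\theta(x_j,x_i)=\pm\,x_i\cdot x_j=\pm\lk(c_i,c_j),
\]
with signs depending only on $k$.
\end{proof}

\subsection{Triangular Seifert matrices}

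An \emph{enlargement} of a square integer matrix $A$ is a matrix
\[
\begin{pmatrix}A&0&0\\ \alpha&0&0\\0&1&0\end{pmatrix}
\qquad\text{or}\qquad
\begin{pmatrix}A&\alpha^T&0\\0&0&1\\0&0&0\end{pmatrix},
\]
where $\alpha$ is a row vector. Enlargement and integral congruence generate the relation of \emph{$S$-equivalence}.

\begin{theorem}[Levine~\cite{Levine70}]\label{levine.th}
For $k\geq2$, two simple $(2k-1)$-knots with $S$-equivalent Seifert matrices are isotopic.
\end{theorem}

Levine states this for smooth knots. We use it only for $k=2,3$, where locally flat PL knots and their Seifert manifolds can be smoothed (see~\cite{Wall}).

The next lemma makes a Seifert matrix strictly triangular. It also keeps track of a $3$-manifold, which is needed when $k=2$. The description of a link by band sums with Hopf links goes back to Suzuki~\cite{Suzuki}, and for the moves on framed links see~\cite[Chapter~5]{GS}.

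\begin{lemma}\label{triangular.lem}
Let $A$ be a square integer matrix, and let $J$ be a framed oriented link in $S^3$ with linking matrix $A+A^T$. Then there is an ordered oriented link $c$ in $S^3$, with unknotted components, such that $\Lambda(c)$ is $S$-equivalent to $A$, and $0$-framed surgery on $c$ gives the same $3$-manifold as surgery on $J$.
\end{lemma}

\begin{proof}
Change crossings in a diagram of $J$ to obtain an unlink $u=\bigcup u_i$. Each change is undone by band summing its two strands with the components $h,h'$ of a small Hopf link. Thus $J$ is obtained from the split union of $u$ and some Hopf links by joining each Hopf component to $u$ with a band, the bands being disjoint.

Let $A'_{ij}$ be the sum of $\lk(h,h')$ over the Hopf links in which $h$ is joined to $u_i$ and $h'$ to $u_j$. Then $A'_{ij}+A'_{ji}=A_{ij}+A_{ji}$ for $i\neq j$. Adding a kink to $J_i$, and including its crossing among those changed, alters $A'_{ii}$ by $\pm1$. A second Reidemeister move between $J_i$ and $J_j$, with both new crossings changed, gives two Hopf links of opposite sign. These can be labelled so as to alter $(A'_{ij},A'_{ji})$ by $\pm(1,-1)$. We may therefore assume that $A'=A$.

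Let $e$ be a Hopf component, joined to $u_i$. Take a thin disc transverse to its band and containing the core of the band in its interior, and let $w_e$ be its boundary. These discs are disjoint, and each meets $u$ and the Hopf links only at the two ends of its core. Orient $w_e$ so that $\lk(w_e,e)=1$ and $\lk(w_e,u_i)=-1$. Let $c$ consist of the $u_i$, then the $h'$, then the $h$, and then the $w_e$. All of these are unknotted, and we give them framing zero.

Slide the $u_i$ over the Hopf components along the bands. This turns $u_i$ into $J_i$, with framing $2A_{ii}$, and removes it from all the discs. Each $w_e$ is now a $0$-framed meridian of $e$, so the pairs $e\cup w_e$ may be erased without changing the $3$-manifold. What remains is $J$.

Let $\theta$ be the bilinear form with matrix $\Lambda(c)$ on the free abelian group generated by the components of $c$. Replace each basis vector $u_i$ by the sum $y_i$ of $u_i$ and the Hopf components joined to it. Then $\theta(y_i,y_j)=A_{ij}$. Also $\theta(\,\cdot\,,w_e)=0$, while $\theta(w_e,\,\cdot\,)$ is $1$ on $e$ and $0$ on the other new basis vectors. Fix $e$, and replace each basis vector $b\neq w_e$ by $b-\theta(b,e)w_e$. This exhibits $\theta$ as an enlargement of the form obtained by deleting $e$ and $w_e$. Deleting all such pairs in turn leaves $A$.
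\end{proof}

\section{Knots in $\R^5$}
\label{five.sec}

To apply the basket lemma with $k=2$ we need a straight $3$-ball containing a thickened copy of a given link.

\subsection{Thickened links}

A \emph{$d$-tube} is a $d$-straight complex that is the union of a cyclic sequence of $d$-balls $C_j$, called its \emph{cells}, each a full subcomplex, such that
\begin{enumerate}
\item[(T1)] each \emph{joint} $C_j\cap C_{j+1}$ is a $(d-1)$-ball;
\item[(T2)] the cells containing any given vertex are consecutive;
\item[(T3)] there are two joints such that no cell meets both.
\end{enumerate}

\begin{lemma}\label{tube.lem}
A $d$-tube is homeomorphic to $S^1\times D^{d-1}$.
\end{lemma}

\begin{proof}
Cut the cycle at the two joints of (T3), obtaining two linear sequences of cells. Condition (T2) continues to hold in each, since no vertex lies in both joints. By fullness, each cell then meets the union of its predecessors exactly in a joint, so the union of each sequence is a ball. Every vertex of a simplex common to these two balls lies in one of the two joints, and by (T3) they all lie in the same one. Hence the balls meet exactly in the two joints. Their union is a disc bundle over the circle, and it is orientable because it lies in $\R^d$.
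\end{proof}

\begin{lemma}\label{thicklink.lem}
Given a link in $\R^3$, there is a $2$-straight triangulated polygon $Y$ such that the $3$-straight ball $B=Y\times[0,h]$, for some $h$, contains disjoint $3$-tubes $T_1,\ldots,T_r$ whose cores form the link. The cells of each $T_i$ are tetrahedra, and those with a given least vertex are consecutive.
\end{lemma}

\begin{proof}
Take a grid diagram of the link~\cite{Cromwell}. It has $g$ vertical segments in distinct columns and $g$ horizontal segments at distinct heights, and vertical segments always cross over horizontal ones. We take the heights to be $3,6,\ldots,3g$, and put $h=3g+1$.

Assign to the columns, from left to right, successive disjoint intervals in $(0,1)$. In the interval of column $a$ choose five points $a_1<\cdots<a_5$. These points and $0$ are the vertices of $Y$. Its triangles are the \emph{fan} triangles $\{0,v,v'\}$, where $v,v'$ are consecutive in the set of all points $a_1$ and $a_5$, together with three more for each column:
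\[
G=\{a_1,a_4,a_5\},\qquad G'=\{a_1,a_2,a_4\},\qquad E=\{a_2,a_3,a_4\}.
\]
This is a triangulation of a convex polygon, so it is $2$-straight, and $B$ is $3$-straight by Lemma~\ref{product.lem}. Write $F$ or $F_a$ for the fan triangle $\{0,a_1,a_5\}$.

Represent the horizontal segment at height $s$ between columns $a$ and $b$ by the tetrahedra $\langle\sigma,s\rangle$, where $\sigma$ runs through the fan from $F_a$ to $F_b$. Represent the vertical segment in column $a$ between heights $s<t$ by the sequence
\begin{gather*}
\langle F,s\rangle,\ \langle F,s+a_1\rangle,\ \langle G,s+a_1\rangle,\ \langle G',s+a_1\rangle,\ \langle G',s+a_2\rangle,\\
\langle E,x\rangle\quad\text{for $x\in E+\Z$ increasing from $s+a_2$ to $t-1+a_4$},\\
\langle G',t-1+a_4\rangle,\ \langle G,t-1+a_4\rangle,\ \langle G,t-1+a_5\rangle,\ \langle F,t-1+a_5\rangle,\ \langle F,t\rangle.
\end{gather*}
In each sequence, every step exchanges one vertex for a vertex that has not yet appeared. Because the heights are distinct multiples of $3$, two sequences share vertices only if their segments meet at a corner of the diagram, and then they share just the vertices of their common end tetrahedron.

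Joining the sequences at the corners, we obtain disjoint cycles of tetrahedra, one for each component, satisfying (T1) and (T2). The vertices of a tetrahedron lie in an interval of length one, so the first and last joints of any vertical segment satisfy (T3). The statement about least vertices can be read from the lists.

It remains to identify the link. The dual tree $\Gamma$ of $Y$ is a comb, with its back running through the fan and one tooth for each column, all the teeth being on the same side. The cores of the tubes can be drawn in $\Gamma\times[0,h]$. They consist of the horizontal segments of the diagram, drawn in the rectangle over the back, and a single arc in the rectangle over each tooth, joining the ends of the corresponding vertical segment. This is the link of the diagram, or its mirror image if $B$ is oriented the other way. In the latter case we start with the reflected diagram, which has the same $Y$ and $h$.
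\end{proof}

\subsection{Spheres and other $3$-manifolds}

\begin{proof}[Proof of Theorem~\ref{main.th} for $n=3$]
Unavoidable knots are simple by Theorem~\ref{obstruction.th}. The mirror image of a simple knot is simple, so by Lemma~\ref{ramsey.lem} it remains to show that every simple $3$-knot $K$ is isotopic to a $5$-straight complex.

Let $A$ be a Seifert matrix of $K$. The form $A+A^T$ is even and unimodular. Its signature is divisible by $16$, by Rochlin's theorem, because a Seifert manifold is spin and has boundary $S^3$. An enlargement of $A$ raises the rank by two and preserves the signature. By the classification of indefinite unimodular forms, we may therefore assume that $A+A^T$ is the intersection form of a connected sum of copies of $S^2\times S^2$ and of the suitably oriented $K3$ surface. This manifold has a handle decomposition without $1$- or $3$-handles~\cite{GS}, and any change of basis can be realised by sliding and reorienting its $2$-handles. Hence $A+A^T$ is the linking matrix of a framed link $J$ on which surgery gives $S^3$.

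Let $c$ be the link given by Lemma~\ref{triangular.lem}. Apply Lemma~\ref{thicklink.lem} and then Lemma~\ref{basket.lem} to $c$, or to its mirror image if the sign in Lemma~\ref{basket.lem} is negative. We obtain a $5$-straight manifold $V$ with $\partial V\cong S^3$, whose Seifert matrix $\Lambda(c)$ is $S$-equivalent to $A$. The knot $\partial V$ has its vertices on $\gamma$, so it is simple by the proof of Theorem~\ref{obstruction.th}. By Theorem~\ref{levine.th} it is isotopic to $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{manifolds.th}]
The manifold $M$ is obtained by surgery on a link $J$ with even framings~\cite{Kaplan}, and the linking matrix of $J$ can then be written as $A+A^T$. The construction above gives a $5$-straight complex $\partial V$ homeomorphic to $M$. As in Lemma~\ref{ramsey.lem}, every sufficiently large set in general position spans $\partial V$ or its mirror image.
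\end{proof}

\section{Knots in $\R^7$}
\label{seven.sec}

For $k=3$ we need linked thickened $2$-spheres in a straight $5$-ball. We will obtain them by suspending the solid tori of Lemma~\ref{thicklink.lem}. The first step is to give these tori collars on the outside of the cone $B*q$.

\subsection{Collars}

\begin{lemma}\label{collar.lem}
Let $B$ and $T_1,\ldots,T_r$ be as in Lemma~\ref{thicklink.lem}, and put $Z_0=B*q$. Then there are disjoint $4$-tubes $W_1,\ldots,W_r$ such that
\begin{enumerate}
\item $Z=Z_0\cup W_1\cup\cdots\cup W_r$ is $4$-straight;
\item $W_i\cap Z_0=T_i$, and $W_i$ deformation retracts to $T_i$;
\item $Z$ and each $Z_i=Z_0\cup W_i$ are $4$-balls.
\end{enumerate}
\end{lemma}

\begin{proof}
For each vertex $v$ of $B$ let $v^\pm=v\pm\delta$, where $\delta$ is less than half the least distance between vertices of $Z_0$.

Each tetrahedron of $T_i$ has the form $\{x<y<z<x+1\}$. We assign to it the cell formed by the two $4$-simplices
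\begin{equation}\label{cell.eq}
\{x,x^+,y,z,x+1\},\qquad\{x^+,y,z,(x+1)^-,x+1\}.
\end{equation}
A joint of $T_i$ is of one of two kinds. Either it contains a pair $x,x+1$, and its two tetrahedra both have least vertex $x$; or it is a triangle $\{a<b<c\}$ with $c-a<1$, lying between $\{c-1,a,b,c\}$ and $\{a,b,c,a+1\}$. We call joints of the second kind \emph{short}, and assign to each of them the cell
\begin{equation}\label{filler.eq}
\{a,a^+,b,c^-,c\}.
\end{equation}
Let $W_i$ be the union of all these cells, in their natural cyclic order. The $W_i$ are disjoint, and $W_i\cap Z_0=T_i$.

We note that \emph{a short joint is determined by its least and greatest vertices}. Otherwise reduction mod $1$ would give two triangles of the polygon $Y$ on the same side of a common edge.

We first prove straightness. For a $4$-simplex $\sigma$ of $Z$, let $\bar\sigma$ be the simplex of $B$ obtained by deleting $q$ and replacing each $v^\pm$ by $v$, and use the same notation for vertices. Observe that $\sigma$ contains $v^+$ only if $v=\min\bar\sigma$, and contains $v^-$ only if $v=\max\bar\sigma$.

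Suppose that $t_1<\cdots<t_6$ is an alternation, with its odd terms in $\sigma$ and its even terms in $\tau$. If $t_j=v^+$ with $j\geq3$, then $t_{j-2}=v$, which leaves no room for $t_{j-1}$. Similarly $t_j\neq v^-$ for $j\leq4$, and only $t_6$ can equal $q$. Thus $t_3$ and $t_4$ are vertices of $B$, and
\[
\min\bar\sigma\leq\bar t_1\leq\bar t_2<t_3<t_4<\bar t_5 .
\]
Since $B$ has no alternation of length five, we must have $\min\bar\sigma=\bar t_2$. Hence $t_1=v$ and $t_2=v^+$, where $v=\min\bar\sigma=\min\bar\tau$. In particular $q\notin\tau$. The same argument at the other end now gives $t_5=w^-$ and $t_6=w$, where $w=\max\bar\sigma=\max\bar\tau$.

So $\sigma$ contains both $v$ and $w^-$, which is possible only for a simplex of type~\eqref{filler.eq}. Then $w-v<1$, and $\tau$ is also of this type. But now $\{v,t_3,w\}$ and $\{v,t_4,w\}$ are distinct short joints with the same extreme vertices. This contradiction proves~(1).

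Next we check that $W_i$ is a tube. The pair $\{x,(x+1)^-\}$ is not an edge of $Z$, so the cells are full subcomplexes. The cell~\eqref{filler.eq} meets its two neighbours in the tetrahedra
\begin{equation}\label{facets.eq}
\{a,b,c^-,c\}\qquad\text{and}\qquad\{a,a^+,b,c\}.
\end{equation}
Two adjacent cells of type~\eqref{cell.eq} meet in a cone on the triangulated quadrilateral with vertices $x,x^+,(x+1)^-,x+1$. This gives (T1). Condition (T2) is inherited from $T_i$ for the old vertices. The cells containing $x^+$, or $(x+1)^-$, are those of the consecutive tetrahedra with least vertex $x$, possibly together with an adjacent cell of type~\eqref{filler.eq} at either end. So (T2) holds for the new vertices too. Condition (T3) holds as before, since the vertices of each cell lie in an interval of length one.

Finally, we build $W_i$ from $T_i$ in stages. The tetrahedra of $T_i$ with least vertex $x$ form the star of the edge $\{x,x+1\}$, which is a $3$-ball. Cone this ball from $x^+$. Then cone from $(x+1)^-$ the copy of it in which $x$ is replaced by $x^+$. Doing this for every $x$ produces all the simplices~\eqref{cell.eq}. Now add the simplices~\eqref{filler.eq} one at a time. The edge $\{a^+,c^-\}$ lies in no other $4$-simplex, by our note on short joints. Hence the new simplex meets what has already been built exactly in its two facets~\eqref{facets.eq}.

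At every stage we have attached a $4$-ball along a $3$-ball. Starting from $T_i$ this proves~(2), and starting from $Z_0$ it proves~(3).
\end{proof}

\subsection{Suspending a thickened link}

\begin{lemma}\label{suspend.lem}
Let $c=c_1\cup\cdots\cup c_r$ be an oriented link in $\R^3$. Then there is a $5$-straight $5$-ball containing subcomplexes $T'_1,\ldots,T'_r$ with disjoint interiors, such that $T'_i$ is a regular neighbourhood of an unknotted oriented $2$-sphere $c'_i$, and $\Lambda(c')=\pm\Lambda(c)$. The sign does not depend on $c$.
\end{lemma}

\begin{proof}
Apply Lemmas~\ref{thicklink.lem} and~\ref{collar.lem} to $c$. The ball $Z\times[0,2r+2]$ is $5$-straight by Lemma~\ref{product.lem}. Inside it put
\[
T'_i=\bigl(Z_i\times[i,i+1]\bigr)\cup\bigl(W_i\times[i+1,r+i+1]\bigr)\cup\bigl(Z_i\times[r+i+1,r+i+2]\bigr).
\]
These subcomplexes have disjoint interiors, because the $W_i$ are disjoint and the $2r$ intervals lying over $Z_0$ have disjoint interiors.

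The first piece of $T'_i$ is a $5$-ball, and so is the union of the other two. These balls meet in $W_i\cong S^1\times D^3$, which in the boundary of each is a regular neighbourhood of a circle. Circles are unknotted in $S^4$, so $T'_i$ is a $5$-ball with one $2$-handle. It is therefore a regular neighbourhood of a $2$-sphere $c'_i$. This sphere is unknotted, since PL spheres of codimension three are unknotted by Zeeman's theorem~\cite{Zeeman}.

To compute the linking numbers, choose a $2$-chain in $Z_0$ bounded by $c_i$ and otherwise lying in $\inte Z_0$. Extend it by an annulus in $W_i$ to a chain $D_i\subset\inte Z_i$ whose boundary is a core of $W_i$. In general position $D_i$ and $D_j$ meet only in $\inte Z_0$, and $D_i\cdot D_j=\pm\lk(c_i,c_j)$.

Put $\alpha_i=i+\frac12$ and $\beta_i=r+i+\frac32$. The cycle
\[
S_i=\partial\bigl(D_i\times[\alpha_i,\beta_i]\bigr)
\]
lies in $\inte T'_i$ and generates $H_2(T'_i)$; we orient $c'_i$ to be homologous to it. For $i<j$ we have $\alpha_i<\alpha_j<\beta_i<\beta_j$, and $D_i$ misses $\partial D_j$. So $D_i\times[\alpha_i,\beta_i]$ meets $S_j$ only in $D_j\times\{\alpha_j\}$, and
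\[
\lk(c'_i,c'_j)=\pm D_i\cdot D_j=\pm\lk(c_i,c_j).
\]
The signs come only from the orientation conventions for cones and products, and so are independent of $i<j$ and of $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.th} for $n=5$]
As for $n=3$, it suffices to show that every simple $5$-knot $K$ is isotopic to a $7$-straight complex. Let $A$ be a Seifert matrix of $K$, so that $A-A^T$ is unimodular. Apply Lemma~\ref{triangular.lem} to any framed link with linking matrix $A+A^T$. This gives a link $c$ in $\R^3$ such that $\Lambda(c)$ is $S$-equivalent to $A$.

Apply Lemma~\ref{suspend.lem} and then Lemma~\ref{basket.lem} to $c$, or to its mirror image if the product of the two signs is negative. We obtain a $7$-straight $6$-manifold $V$ with Seifert matrix $\Lambda(c)$. Its intersection form $\pm(\Lambda(c)-\Lambda(c)^T)$ is unimodular, because $S$-equivalence preserves this property. Hence $\partial V$ is a homology sphere. It is also simply connected, being obtained from $S^5$ by surgery on $2$-spheres. By the PL Poincar\'e theorem in dimension five, $\partial V\cong S^5$.

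The knot $\partial V$ has its vertices on $\gamma$, so it is simple by the proof of Theorem~\ref{obstruction.th}. Its Seifert matrix is $S$-equivalent to $A$, and Theorem~\ref{levine.th} shows that it is isotopic to $K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} I.~Bogdanov and A.~Matushkin, \emph{Algebraic proofs of linear versions of the Conway--Gordon--Sachs theorem and the van Kampen--Flores theorem}, arXiv:1508.03185.

\bibitem{Breen} M.~Breen, \emph{Primitive Radon partitions for cyclic polytopes}, Israel J. Math. \textbf{15} (1973), 156--157.

\bibitem{CG} J.~H. Conway and C.~McA. Gordon, \emph{Knots and links in spatial graphs}, J. Graph Theory \textbf{7} (1983), 445--453.

\bibitem{Cromwell} P.~R. Cromwell, \emph{Embedding knots and links in an open book I: Basic properties}, Topology Appl. \textbf{64} (1995), 37--58.

\bibitem{FMN} E.~Flapan, B.~Mellor and R.~Naimi, \emph{Intrinsic linking and knotting are arbitrarily complex}, Fund. Math. \textbf{201} (2008), 131--148.

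\bibitem{FQ} M.~H. Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem{FHK} R.~Furihata, M.~Hirasawa and T.~Kobayashi, \emph{Seifert surfaces in open books, and a new coding algorithm for links}, Bull. London Math. Soc. \textbf{40} (2008), 405--414.

\bibitem{GS} R.~E. Gompf and A.~I. Stipsicz, \emph{4-manifolds and Kirby calculus}, American Mathematical Society, 1999.

\bibitem{GM} M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem{Kaplan} S.~J. Kaplan, \emph{Constructing framed 4-manifolds with given almost framed boundaries}, Trans. Amer. Math. Soc. \textbf{254} (1979), 237--263.

\bibitem{LN} S.~Lee and E.~Nevo, \emph{On an extension problem on the moment curve}, arXiv:2511.14176.

\bibitem{Levine65} J.~Levine, \emph{Unknotting spheres in codimension two}, Topology \textbf{4} (1965), 9--16.

\bibitem{Levine70} J.~Levine, \emph{An algebraic classification of some knots of codimension two}, Comment. Math. Helv. \textbf{45} (1970), 185--198.

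\bibitem{LS} L.~Lov\'asz and A.~Schrijver, \emph{A Borsuk theorem for antipodal links and a spectral characterization of linklessly embeddable graphs}, Proc. Amer. Math. Soc. \textbf{126} (1998), 1275--1285.

\bibitem{Negami} S.~Negami, \emph{Ramsey theorems for knots, links and spatial graphs}, Trans. Amer. Math. Soc. \textbf{324} (1991), 527--541.

\bibitem{RA} J.~L. Ram\'\i rez Alfons\'\i n, \emph{Spatial graphs, knots and the cyclic polytope}, Beitr\"age Algebra Geom. \textbf{49} (2008), 301--314.

\bibitem{RS} C.~P. Rourke and B.~J. Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

\bibitem{Sachs} H.~Sachs, \emph{On a spatial analogue of Kuratowski's theorem on planar graphs---an open problem}, Lecture Notes in Math. 1018, Springer, 1983, 230--241.

\bibitem{Suzuki} S.~Suzuki, \emph{Local knots of 2-spheres in 4-manifolds}, Proc. Japan Acad. \textbf{45} (1969), 34--38.

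\bibitem{Taniyama} K.~Taniyama, \emph{Higher dimensional links in a simplicial complex embedded in a sphere}, Pacific J. Math. \textbf{194} (2000), 465--467.

\bibitem{T13} C.~Tuffley, \emph{Some Ramsey-type results on intrinsic linking of $n$-complexes}, Algebr. Geom. Topol. \textbf{13} (2013), 1579--1612.

\bibitem{T17} C.~Tuffley, \emph{Intrinsic linking with linking numbers of specified divisibility}, arXiv:1702.03479.

\bibitem{Wall} C.~T.~C. Wall, \emph{Locally flat PL submanifolds with codimension two}, Proc. Cambridge Philos. Soc. \textbf{63} (1967), 5--8.

\bibitem{Weber} C.~Weber, \emph{Plongements de poly\`edres dans le domaine m\'etastable}, Comment. Math. Helv. \textbf{42} (1967), 1--27.

\bibitem{Zeeman} E.~C. Zeeman, \emph{Unknotting combinatorial balls}, Ann. of Math. \textbf{78} (1963), 501--526.

\end{thebibliography}

\end{document}
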